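\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sz}{\mathbf{Sz}}
\newcommand{\HS}{\mathbf{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Scattering for CMV matrices in the Besov scale\\ and the Helson--Szeg\H o class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golinskii, Kheifets, Peherstorfer and Yuditskii proved a scattering form of the Strong Szeg\H o Theorem: the linear Fourier transform of the Verblunsky coefficients lies in $B^{1/2}_{2,2}$ exactly when the scattering function lies in this space and has index zero. We find all Besov spaces $B^\alpha_{p,r}$, $0<p,r\le\infty$, with this property. They are the spaces with $\alpha>1/p$, and those with $\alpha=1/p>0$ and $r<\infty$. In particular, for every $0<p<\infty$ the Hankel matrix of the Verblunsky coefficients is in the Schatten class $\mathfrak S_p$ if and only if the spectral measure is $e^u\,dm$ with $u\in B^{1/p}_{p,p}$. At $p=\infty$ both implications fail. For this endpoint we characterize the Helson--Szeg\H o class by a testing condition on finite transfer matrices.
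\end{abstract}

\section{Introduction}

Let $a_n\in\D$ for $n\ge0$, let $a_{-1}\in\T$, and put $\rho_n=(1-|a_n|^2)^{1/2}$. These data define the CMV matrix
\[
\fA=(-\bar a_{-1}\oplus A_1\oplus A_3\oplus\cdots)(A_0\oplus A_2\oplus\cdots),\qquad
A_n=\begin{bmatrix}a_n&\rho_n\\ \rho_n&-\bar a_n\end{bmatrix}.
\]
Write $\sigma=wm+\sigma_s$ for its spectral measure at $e_0$, where $m$ is normalized Lebesgue measure. The pair $(\sigma,a_{-1})$ determines $\fA$. The Szeg\H o class $\Sz$ is given by $\sum|a_n|^2<\infty$, or equivalently by $\log w\in L^1$. For $\fA\in\Sz$ let $D$ be the outer function with $|D|^2=w$ and $D(0)>0$. We compare the \emph{scattering function} and the linear Fourier transform of the coefficients,
\[
s=-a_{-1}D/\bar D\qquad\text{and}\qquad a(z)=\sum_{n\ge0}a_nz^n .
\]
The subclass $\Sz_{a.c.}$ is singled out by $\sigma_s=0$. The Helson--Szeg\H o class $\HS$ consists of the matrices with $\sigma_s=0$ and $w$ a Muckenhoupt $A_2$ weight. By \cite[Section 4]{GKPY}, these are the matrices with a bounded Gelfand--Levitan--Marchenko operator.

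Starting from the Golinskii--Ibragimov theorem \cite{GI}, it was shown in \cite[Theorem 5.3]{GKPY} that $\fA\mapsto s$ is a bijection from the matrices with $a\in B^{1/2}_{2,2}$ onto the unimodular functions in $B^{1/2}_{2,2}$ of index zero. The same paper asks for a description of $\HS$ by the coefficients.

Call a Besov space $X=B^\alpha_{p,r}$, with $\alpha\in\mathbb R$ and $0<p,r\le\infty$, \emph{admissible} if
\[
\alpha>1/p,\qquad\text{or}\qquad \alpha=1/p>0\ \text{ and }\ r<\infty .
\]
We prove the following.
\begin{itemize}
\item For admissible $X$, the condition $a\in X$ is equivalent to $\sigma_s=0$, $\log w\in X$. It is also equivalent to $\fA\in\Sz_{a.c.}$ with $s\in X$ of index zero (Theorem \ref{main}).
\item For every other Besov space these equivalences are false (Theorem \ref{sharp}). Moreover, continuity of $a$ does not imply $\fA\in\HS$, and continuity of $\log w$ does not imply $a\in BMO$ (Theorem \ref{examples}).
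\item $\fA\in\HS$ if and only if certain averages of the squared norms of the transfer matrices are bounded (Theorem \ref{hs}).
\end{itemize}

The earlier equivalences of the first kind that we know concern weighted $\ell^1$ and $\ell^2$ norms of the coefficients. They are the theorems of Baxter and Golinskii--Ibragimov and their extensions \cite{Si,DO,KB}; see \cite{Mn,AMO} for recent work in the $SU(2)$ setting. Such norms depend only on the moduli $|a_n|$, whereas for $p\ne2$ membership in $X$ depends on the phases too. The relation between $\log w$ and the Hankel operator with symbol $s$ was understood by Peller and Khrushchev for $B^{1/p}_{p,p}$ and for many Banach algebras \cite{PK,Pe}. Our main new step links this operator to the Verblunsky coefficients. It is a multilinear estimate for the Marchenko series, Proposition \ref{multi}.

Descriptions of $\HS$ by the coefficients were given in \cite{GKPY2} and \cite{DFK}. They require an infinite matrix built from the whole sequence to be bounded, or boundedly invertible. Our criterion involves only finite products of $2\times2$ matrices and does not presuppose $\fA\in\Sz$.

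Changing $a_{-1}$ with $\sigma$ fixed multiplies $a$ and $s$ by the same unimodular constant. We therefore take $a_{-1}=-1$ unless it is written explicitly. The Riesz projections are $P_\pm$, the Hankel operator $P_-s|_{H^2}$ is $\cH_s$, the Poisson integral is $\cP$, and $k_\zeta$ is the normalized reproducing kernel of $H^2$. A sequence $(c_n)_{n\ge0}$ is identified with $\sum c_nz^n$. We write $S^*$ for the backward shift.

\section{From scattering data to Verblunsky coefficients}

We use the following facts from \cite{Si}, where $\bar a_n$ is denoted by $\alpha_n$. Define
\begin{equation}\label{transfer}
T_0=I,\qquad T_{n+1}(t)=\frac1{\rho_n}\begin{bmatrix}t&-a_n\\-\bar a_nt&1\end{bmatrix}T_n(t).
\end{equation}
The orthonormal polynomials satisfy $(\varphi_n,\varphi_n^*)^\top=T_n(1,1)^\top$, and $|\varphi_n|^{-2}m\to\sigma$ weakly. Further,
\[
R(z):=\int\frac{t+z}{t-z}\,d\sigma=\frac{1+g_0}{1-g_0},\qquad
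g_n=z\,\frac{\bar a_n+g_{n+1}}{1+a_ng_{n+1}},\qquad w=\frac{1-|g_0|^2}{|1-g_0|^2},
\]
where $g_n$ is the Schur class function associated with $S^{*n}a$. Multiplying $a$ by $\bar\lambda\in\T$ multiplies every $g_n$ by $\lambda$.

We also use the Helson--Szeg\H o and Hunt--Muckenhoupt--Wheeden theorems \cite{Nik}. If $w^{\pm1}\in L^1$, they say that each of the following is equivalent to $w\in A_2$: the inequality $\|\cH_s\|<1$; boundedness of $P_+$ in $L^2(w^{-1}m)$; boundedness of $\cP[w]\cP[1/w]$ in $\D$.

Put $c(s)_n=-\hat s(-n-1)$. For a sequence $c$ let $\Gamma_n=\Gamma_n(c)=(c_{n+j+k})_{j,k\ge0}$, so that $\|\Gamma_0(c(s))\|=\|\cH_s\|$. When $\|\Gamma_0(c)\|<1$, define
\[
\Psi(c)_n=\langle\Gamma_n(I-\Gamma_{n+1}^*\Gamma_{n+1})^{-1}e_0,e_0\rangle .
\]
The map $\Psi$ is odd and commutes with $S^*$.

The three lemmas below are essentially known, and we include short proofs. For the first see \cite{In,BIK}, for the second \cite{AAK}, and for the third \cite[Section 4]{GKPY2} and \cite{KB}.

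\begin{lemma}\label{march}
If $\fA\in\HS$, then $a=\Psi(c(s))$.
\end{lemma}

\begin{proof}
Let $\Phi_n$ be the monic orthogonal polynomial and $f=\Phi_n^*w/\|\Phi_n\|_\sigma^2$. Orthogonality and the recursion give $\hat f(0)=1$, $\hat f(j)=0$ for $1\le j\le n$, and $\hat f(n+1)=\bar a_n$. The Riesz projections are bounded in $L^2(w^{-1}m)$, so
\[
f=\bar D\,U+t^{n+1}DV,\qquad U=\sum_{j\ge0}x_j\bar t^{\,j},\quad V=\sum_{j\ge0}y_jt^j,
\]
with $x,y\in\ell^2$, $x_0=1/D(0)$ and $y_0=\bar a_nx_0$.

The function $f/\bar D=U+t^{n+1}sV$ is in $H^2$. The function $f/D=\bar sU+t^{n+1}V$ has no frequencies above $n$. Hence $x_j=(\Gamma_ny)_j$ for $j\ge1$, and $y=\Gamma_n^*x$. Deleting the top row of $\Gamma_n$ gives $\Gamma_{n+1}$, so
\[
y=x_0\Gamma_n^*e_0+\Gamma_{n+1}^*\Gamma_{n+1}y .
\]
Solve for $y$ and take the conjugate of $y_0/x_0$.
\end{proof}

\begin{lemma}\label{realize}
If $\|\Gamma_0(c)\|<1$, then $c=c(s)$ for some $\fA\in\HS$.
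\end{lemma}

\begin{proof}
By Nehari's theorem $c=c(s_0)$ with $\|s_0\|_\infty<1$. The contraction principle gives $E\in H^2$ with $E=1+\overline{P_-(s_0E)}$. Then $E(0)=1$ and $s_0E=\bar E-F$ with $F\in H^2$.

The $H^1$ function $FE=|E|^2-s_0E^2$ is nonzero and takes values in a sector of opening less than $\pi$. So it is outer and $1/(FE)\in H^1$. As $|F|\le2|E|$, we conclude that $E$ is outer, $1/E\in H^2$ and $F/E\in H^\infty$. Take $D=1/(E\|1/E\|_2)$ and $\sigma=|D|^2m$. Then $s=\bar E/E=s_0+F/E$, so $c(s)=c$ and $\|\cH_s\|<1$.
\end{proof}

\begin{lemma}\label{strip}
Let $\fA\in\Sz$, and let $s_n$ be the scattering function of $S^{*n}a$. Then $c(s_n)=S^{*n}c(s)$. If $(1-|g_n|^2)^{-1}\in L^1$ for some $n$, then $\sigma_s=0$ and $1/w\in L^1$.
\end{lemma}

\begin{proof}
Let $\psi_n$ be outer with $|\psi_n|^2=1-|g_n|^2$ and $\psi_n(0)>0$. The Szeg\H o function of $S^{*n}a$ is $\psi_n/(1-g_n)$. Write $g=g_{n+1}$, $\psi=\psi_{n+1}$ and $b=(t-a_n)/(1-\bar a_nt)$. The recursion for $g_n$ gives
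\[
\psi_n=\frac{\rho_n\psi}{1+a_ng},\qquad 1-g_n=\frac{(1-\bar a_nt)(1-bg)}{1+a_ng}.
\]
Consequently
\[
ts_n-s_{n+1}=\frac\psi{\bar\psi}\Big(\frac{b-\bar g}{1-bg}-\frac{1-\bar g}{1-g}\Big)=\frac{(b-1)\psi^2}{(1-bg)(1-g)} .
\]
This is a bounded function of Smirnov class, hence in $H^\infty$, which proves the first claim.

Since $|\psi_n|\asymp|\psi_{n+1}|$, the hypothesis of the second claim gives $(1-|g_0|^2)^{-1}\in L^1$. Both $1/w$ and $|R|$ are at most $4(1-|g_0|^2)^{-1}$ on $\T$. Thus $1/w\in L^1$ and $R\in H^1$, and the latter forces $\sigma_s=0$.
\end{proof}

\section{Besov spaces and the Marchenko series}

Fix a smooth $\omega\ge0$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\omega(2^{-k}x)=1$ for $x>0$. Let $W_0=1+t$ and $W_k=\sum_n\omega(2^{-k}n)t^n$ for $k\ge1$. For a power series $F$ and $X=B^\alpha_{p,r}$ put
\[
\Delta_kF=W_k*F,\quad \tau_k(F)=2^{k/p}\|\Delta_kF\|_p,\quad
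\|F\|_X=\big\|\{2^{k\beta}\tau_k(F)\}\big\|_{\ell^r},
\]
where $\beta=\alpha-1/p$. A function $f\in L^1$ belongs to $X$ if $P_+f$ and $P_+\bar f$ do. For the standard properties of these spaces see \cite{ST,Pe}. In particular, $c\in X$ if and only if $S^*c\in X$.

In this section and the next, $X$ is admissible. It then embeds in $B^{1/p_1}_{p_1,p_1}$ for large finite $p_1$. Hence $X\subset VMO$, and for $c\in X$ the matrix $\Gamma_0(c)$ is compact with $\|\Gamma_0(c)\|\lesssim\|c\|_X$. Also $\|\Delta_kF\|_\infty\lesssim\tau_k(F)\to0$ for $F\in X$.

Put $Y=X$ if $r<\infty$, and $Y=B^{\alpha'}_{p,1}$ with $1/p<\alpha'<\alpha$ if $r=\infty$. Then $Y$ is admissible, $X\subset Y$, and polynomials are dense in $Y$. Set
\[
\kappa=\min(1,p),\qquad\eta=\min(1,1/p).
\]
The functional $\|\cdot\|_p^\kappa$ is subadditive. For both $X$ and $Y$ we have $\beta\ge0$ and $\beta+\eta>0$. We repeatedly use the following elementary fact: if $\gamma_j\ge0$ and $2^{-\beta j}\gamma_j$ decays geometrically as $|j|\to\infty$, then
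\begin{equation}\label{sum}
\tau_k(F')^\kappa\lesssim\sum_l\big(\gamma_{l-k}\tau_l(F)\big)^\kappa\ \text{ for all }k
\quad\Longrightarrow\quad \|F'\|_X\lesssim\|F\|_X .
\end{equation}

Let $K_k(\theta)=2^k(1+2^k|\theta|)^{-2-1/p}$ for $|\theta|\le\pi$. Then $|W_k|\lesssim K_k$, $\|K_k\|_1\lesssim1$ and $\|K_k\|_p\lesssim2^{k(1-1/p)}$. Divide $\T$ into $2^l$ equal arcs $I_{l,j}$ with centres $\theta_{l,j}$. Let $U_l(F)$ be the step function whose value on $I_{l,j}$ is
\[
u_{l,j}=\sup\{|\Delta_lF(e^{y+i\theta})|:\ e^{i\theta}\in I_{l,j},\ |y|\le2^{1-l}\}.
\]
The Plancherel--P\'olya inequality gives $\|\{u_{l,j}\}_j\|_{\ell^p}\lesssim\tau_l(F)$. Moreover,
\begin{equation}\label{arc}
K_k*\mathbf 1_{I_{l,j}}\lesssim2^{-l}K_k(\cdot-\theta_{l,j}),\qquad l\ge k-1 .
\end{equation}
It follows that
\begin{equation}\label{conv}
2^{k/p}\|K_k*U_l(F)\|_p\lesssim
\begin{cases}2^{-\eta(l-k)}\tau_l(F),&l\ge k-1,\\ 2^{(k-l)/p}\tau_l(F),&l<k-1.\end{cases}
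\end{equation}
For $p\ge1$ this is Young's inequality. For $p<1$ use \eqref{arc} and subadditivity, after subdividing the arcs to level $k$ in the second case.

The function $W_k*(\bar t^{\,N}\Delta_lc)$ vanishes for $l<k-1$ and is $O(K_k*U_l(c))$. By \eqref{conv} and \eqref{sum}, the operators $S^{*N}$ are uniformly bounded on $Y$. Density of polynomials gives
\begin{equation}\label{tail}
\|S^{*N}c\|_Y\to0\quad(N\to\infty),\qquad c\in Y .
\end{equation}

For odd $q\ge3$ define
\[
\Lambda_q(c^1,\dots,c^q)_n=\langle\Gamma_n(c^1)\Gamma_{n+1}(c^2)\cdots\Gamma_{n+1}(c^q)e_0,e_0\rangle .
\]
With $\bar c=(\bar c_n)$, the Neumann expansion of $\Psi$ is the \emph{Marchenko series}
\[
\Psi(c)=c+\sum_{q=3,5,\dots}\Lambda_q(c,\bar c,c,\dots,\bar c,c).
\]

\begin{proposition}\label{multi}
There is a constant $C$, independent of $q$, such that for $Z=X$ and for $Z=Y$
\[
\|\Lambda_q(c^1,\dots,c^q)\|_Z\le C^q\|c^1\|_Z\prod_{i=2}^q\|c^i\|_Y .
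\]
\end{proposition}

\begin{proof}
The dyadic expansions of the $c^i$ converge in $Y$, so their Hankel matrices converge in norm. We may therefore expand $\Lambda_q$ into the terms $\Lambda=\Lambda_q(F^1,\dots,F^q)$, where $F^i=\Delta_{l_i}c^i$. The $n$-th coefficient of $\Lambda$ is
\[
\sum_{j_1,\dots,j_{q-1}\ge0}F^1_{n+j_1}F^2_{n+1+j_1+j_2}\cdots F^{q-1}_{n+1+j_{q-2}+j_{q-1}}F^q_{n+1+j_{q-1}} .
\]
Thus $\Delta_k\Lambda=0$ unless every $l_i\ge k-1$, which we now assume. Only indices $j_i<2^{\mu_i+1}$ contribute, where $\mu_i=\min(l_i,l_{i+1})$. Let $\mathcal D_i(u)$ be the sum of $\exp(\sqrt{-1}\,ju)$ over $0\le j<2^{\mu_i+1}$. Writing each coefficient as a Fourier integral, we obtain
\begin{equation}\label{int}
|\Delta_k\Lambda(\theta)|\le\int_{\T^q}\Big|W_k\Big(\theta-\sum_{i=1}^q\theta_i\Big)\Big|
\prod_{i=1}^q|F^i(\theta_i)|\prod_{i=1}^{q-1}|\mathcal D_i(\theta_i+\theta_{i+1})|\,dm^q .
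\end{equation}

Suppose $p\ge1$. Since $q$ is odd, the variables $y=\sum\theta_i$ and $u_i=\theta_i+\theta_{i+1}$, $i<q$, define an automorphism of $\T^q$. Indeed, $\theta_q=y-u_1-u_3-\dots-u_{q-2}$, and the other $\theta_i$ are recovered successively. H\"older's inequality in $u$ followed by Young's inequality in $y$ gives
\[
\|\Delta_k\Lambda\|_p\lesssim\prod_{i=1}^q\|F^i\|_p\prod_{i=1}^{q-1}\|\mathcal D_i\|_{p'} .
\]
Here $\|\mathcal D_i\|_{p'}\lesssim2^{\mu_i/p}$ for $p<\infty$, and $\|\mathcal D_i\|_1\lesssim1+\mu_i$.

Suppose $p<1$. In \eqref{int} use $|\mathcal D_i|\le2^{\mu_i+1}$. What remains is at most a constant times $K_k*U_{l_1}(c^1)*\dots*U_{l_q}(c^q)$. Applying \eqref{arc} $q$ times and then subadditivity, we get
\[
\|\Delta_k\Lambda\|_p\le C^q\,2^{k(1-1/p)}\prod_{i=1}^q2^{-l_i}\tau_{l_i}(c^i)\prod_{i=1}^{q-1}2^{\mu_i}.
\]

Put $l_0=k$. For all $p<\infty$ these bounds read
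\[
\tau_k(\Lambda)\le C^q\prod_{i=1}^q2^{-\eta(l_i-l_{i-1})_+}\tau_{l_i}(c^i).
\]
Since $l_q\ge l_0-1$, we have $2\sum(l_i-l_{i-1})_+\ge\sum|l_i-l_{i-1}|-1$. We can thus sum the $\kappa$-th powers over $l_q,\dots,l_2$ in turn, using $\tau_l(c^i)\le\|c^i\|_Y$. The result is
\[
\tau_k\big(\Lambda_q(c^1,\dots,c^q)\big)^\kappa\le\Big(C^q\prod_{i\ge2}\|c^i\|_Y\Big)^\kappa
\sum_{l\ge k-1}\big(2^{-\eta(l-k)/2}\tau_l(c^1)\big)^\kappa .
\]
This also holds for $p=\infty$, where $\eta=0$, because then $\sum_l(1+l)\tau_l(c^i)\lesssim\|c^i\|_Y$. Now apply \eqref{sum}.
\end{proof}

\begin{proposition}\label{local}
If $c\in X$ and $\|c\|_Y$ is small enough, then $\Psi(c)\in X$. If $b\in X$ and $\|b\|_Y$ is small enough, then $b=\Psi(c)$ for some $c\in X$ with $\|\Gamma_0(c)\|<1$.
\end{proposition}

\begin{proof}
Let $\nu=\min(1,p,r)$, so that $\|\cdot\|_Z^\nu$ is subadditive for $Z=X,Y$. Put $\mathcal N(c)=\Psi(c)-c$. By Proposition \ref{multi}, on a sufficiently small ball $\|c\|_Y\le\varepsilon$ we have $\|\Gamma_0(c)\|<1$ and
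\[
\|\mathcal N(c)\|_Z^\nu\le\tfrac12\|c\|_Z^\nu,\qquad
\|\mathcal N(c)-\mathcal N(c')\|_Y^\nu\le\tfrac12\|c-c'\|_Y^\nu .
\]
This proves the first claim. If $\|b\|_Y^\nu\le\varepsilon^\nu/2$, then $c\mapsto b-\mathcal N(c)$ is a contraction of the ball. Its iterates from $0$ satisfy $\|c\|_X^\nu\le2\|b\|_X^\nu$. By Fatou's lemma, so does the fixed point.
\end{proof}

\section{Strong Szeg\H o Theorem and scattering in the Besov scale}

The \emph{index} of a unimodular $s\in VMO$ is the winding number of $\cP[s]$ on circles close to $\T$. It is zero if and only if $s=e^{iv}$ with real $v\in VMO$; see \cite{BN}.

\begin{theorem}\label{main}
Let $X$ be admissible. The following are equivalent for a CMV matrix $\fA$:
\begin{itemize}
\item[(i)] $a\in X$;
\item[(ii)] $\sigma_s=0$ and $\log w\in X$;
\item[(iii)] $\fA\in\Sz_{a.c.}$, and $s\in X$ has index zero;
\item[(iv)] $\sigma_s=0$, $1/w\in L^1$ and $P_-s\in X$.
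\end{itemize}
These conditions imply $\fA\in\HS$. Every unimodular function in $X$ of index zero is the scattering function of exactly one matrix in $\Sz_{a.c.}$.
\end{theorem}

To pass between $s$ and $\log w$ we use Dyn'kin's method of pseudoanalytic extension \cite{Dy}. A related $\bar\partial$ method was applied to orthogonal polynomials in \cite{MM}. For $y>0$ write
\[
z=e^{y+i\theta},\qquad z^*=e^{-y+i\theta},\qquad\bar\partial=\partial_y+i\partial_\theta .
\]
Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a power series $F\in X$ put
\[
\tilde F(z)=\sum_k\chi(2^ky)\Delta_kF(z).
\]
Then
\begin{equation}\label{dbar}
|\bar\partial\tilde F(z)|\lesssim2^l\,U_l(F)(e^{i\theta})\qquad\text{for }2^{-l}\le y\le2^{1-l}.
\end{equation}
Also,
\begin{equation}\label{reflect}
\tilde F(z)-F(z^*)\to0\quad\text{uniformly as }y\to0 .
\end{equation}
Indeed, for $2^ky\le2$ the $k$-th term of this difference is $O(2^ky\|\Delta_kF\|_\infty)$ by Bernstein's inequality. For $2^ky>2$ it is at most $e^{-2^{k-1}y}\|\Delta_kF\|_\infty$ by the Schwarz lemma. Finally, $\|\Delta_kF\|_\infty\to0$.

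\begin{lemma}\label{dyn}
Let $F\in X$ be a power series. Let $G$ be $C^1$ for $0<y\le y_0\le1$, with $|\bar\partial G|\lesssim|\bar\partial\tilde F|$. If $G\to f$ in $L^1(\T)$ as $y\to0$, then $P_+f\in X$.
\end{lemma}

\begin{proof}
Taking Fourier coefficients in $\theta$, we have $\partial_y(e^{-ny}\hat G)=e^{-ny}\widehat{\bar\partial G}$. Hence
\[
\hat f(n)=e^{-ny_0}\hat G(n,y_0)-\int_0^{y_0}e^{-ny}\,\widehat{\bar\partial G}(n,y)\,dy,\qquad n\ge0 .
\]
The first term decays exponentially in $n$. Let $F'$ be the power series whose coefficients are the integrals. The kernel with coefficients $\hat W_k(n)e^{-ny}$ is $O(e^{-2^ky/4}K_k)$, so \eqref{dbar} gives
\[
|\Delta_kF'|\lesssim\sum_l\exp(-2^{k-l}/4)\,K_k*U_l(F).
\]
Now \eqref{conv} and \eqref{sum} show that $F'\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (i)$\Leftrightarrow$(iv) and (iv)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

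(i)$\Rightarrow$(iv). Since $X\subset L^2$, we have $\fA\in\Sz$. By \eqref{tail} and Proposition \ref{local}, for large $N$ we can write $\pm S^{*N}a=\Psi(\pm c)$ with $c\in X$ and $\|\Gamma_0(c)\|<1$. By Lemmas \ref{realize} and \ref{march}, the sequences $\pm S^{*N}a$ correspond to $A_2$ weights $w_\pm$, and $c(s_N)=c$. Moreover,
\[
\frac2{1-|g_N|^2}\le\frac{|1-g_N|^2+|1+g_N|^2}{1-|g_N|^2}=\frac1{w_+}+\frac1{w_-}\in L^1 .
\]
Lemma \ref{strip} gives $\sigma_s=0$, $1/w\in L^1$ and $S^{*N}c(s)=c\in X$.

(iv)$\Rightarrow$(i). The operator $\cH_s$ is compact, and we argue as in \cite{GKPY} that $\|\cH_s\|<1$. Otherwise $sF\in H^2_-$ for some nonzero $F\in H^2$. Then the $H^1$ function $DF=\bar D\,sF$ has only negative frequencies, which is impossible. So $\fA\in\HS$. By Lemma \ref{march}, $S^{*N}a=\Psi(S^{*N}c(s))$. For large $N$ this is in $X$, by \eqref{tail} and Proposition \ref{local}.

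(iv)$\Rightarrow$(ii). Put $E=1/D\in H^2$ and $h=\log D\in H^2$. Since $sE=\bar E$, we have $\cH_s(Ek_\zeta)=(\bar E-\overline{E(\zeta)})k_\zeta$. The number $d=\|(E-E(\zeta))k_\zeta\|$ therefore satisfies
\[
d\le|E(\zeta)|\,\|\cH_sk_\zeta\|+\|\cH_s\|\,d .
\]
As $\cH_s$ is compact and $\|\cH_s\|<1$, we get $d=o(|E(\zeta)|)$ uniformly as $|\zeta|\to1$. Also $\overline{E(\zeta)}=\langle sEk_\zeta,k_\zeta\rangle=E(\zeta)\cP[s](\zeta)+O(d)$. Hence
\[
\cP[\bar s](\zeta)=e^{\overline{h(\zeta)}-h(\zeta)}+o(1).
\]
Write $\bar s=F+\overline{F_1}$ with $F=P_+\bar s\in X$ and $F_1\in H^2$. Put $G(z)=\tilde F(z)+\overline{F_1(z^*)}$. The second summand is analytic in $z$, so $\bar\partial G=\bar\partial\tilde F$. By \eqref{reflect}, $G(z)=\cP[\bar s](z^*)+o(1)$. For small $y$ there is thus a smooth single-valued branch
\[
\log G(z)=\overline{h(z^*)}-h(z^*)+o(1),\qquad|\bar\partial\log G|\le2|\bar\partial\tilde F| .
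\]
Lemma \ref{dyn} gives $P_+(\bar h-h)\in X$. So $h\in X$ and $\log w=h+\bar h\in X$.

(ii)$\Rightarrow$(iii). Now $h=\log D\in X$. The functions
\[
G_\pm(z)=\exp\big(\pm(\tilde h(z)-\overline{h(z^*)})\big)
\]
are bounded by \eqref{reflect}. They tend to $s^{\pm1}$ in $L^1$ and satisfy $|\bar\partial G_\pm|\lesssim|\bar\partial\tilde h|$. By Lemma \ref{dyn}, $s\in X$. The index is zero because $s=e^{2i\Im h}$ and $\Im h\in VMO$.

(iii)$\Rightarrow$(iv), existence and uniqueness. Let $s\in X$ be any unimodular function of index zero, and write $s=e^{iv}$ with real $v\in VMO$. Then $s=\lambda D_1/\bar D_1$, where $|\lambda|=1$, $D_1$ is outer, $D_1(0)>0$ and $\log|D_1|\in VMO$. By the John--Nirenberg inequality $D_1^{\pm1}\in H^2$, and we normalize $\|D_1\|_2=1$. The data $(|D_1|^2m,-\lambda)$ give a matrix with scattering function $s$, and this matrix satisfies (iv).

Any matrix in $\Sz_{a.c.}$ with the same scattering function satisfies $-a_{-1}D/D_1=\lambda\overline{D/D_1}$. Since $D/D_1\in H^1$, it is a positive constant. Hence $D=D_1$ and $a_{-1}=-\lambda$.
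\end{proof}

\begin{remark}
The case $p=r=2$, $\alpha=1/2$ is the theorem of \cite{GI,GKPY}. Peller's theorem \cite{Pe} says that $\Gamma_0(c)\in\mathfrak S_p$ if and only if $c\in B^{1/p}_{p,p}$. Therefore, for all $0<p<\infty$,
\[
(a_{j+k})_{j,k\ge0}\in\mathfrak S_p\iff\sigma_s=0\ \text{ and }\ \log w\in B^{1/p}_{p,p}.
\]
The case $p=r=\infty$, $0<\alpha<1$ says that $a$ is $\alpha$-H\"older on $\T$ exactly when $\sigma$ has a strictly positive $\alpha$-H\"older density.
\end{remark}

\section{Helson--Szeg\H o Theorem and transfer matrices}

For an arc $I$ write $|I|=m(I)$. The matrix $T_kT_n^{-1}$ defined by \eqref{transfer} involves only the coefficients with indices between $k$ and $n$.

\begin{theorem}\label{hs}
A CMV matrix belongs to $\HS$ if and only if
\begin{equation}\label{test}
\sup_{M\ge N\ge1}\ \sup_{|I|=1/N}\ \frac1M\sum_{k=0}^{M-1}\sum_{n=0}^{N-1}\int_I\|T_k(t)T_n(t)^{-1}\|^2\,dm(t)<\infty .
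\end{equation}
\end{theorem}

Averages of this form go back to the Last--Simon description of absolutely continuous spectrum \cite{LS}. The use of a $2\times2$ matrix weight and of determinants of its averages is related to \cite{VY,BD}.

We first put \eqref{test} in real form. For $t=e^{i\theta}$, the matrix $e^{-in\theta/2}T_n$ preserves the set of vectors $(u,\bar u)^\top$. So it acts on $u\in\mathbb C=\mathbb R^2$ by a real matrix $\cT_n(\theta)$ of determinant one. The $n$-th step is rotation through $\theta/2$ followed by $u\mapsto(u-a_n\bar u)/\rho_n$. Put
\[
\Theta_n=\cT_n^\top\cT_n,\qquad G_N=\sum_{n<N}\Theta_n .
\]
For $2\times2$ matrices the adjugate is linear, and it preserves the order of symmetric matrices. Using Hilbert--Schmidt norms, the double sum of squared norms in \eqref{test} is
\begin{equation}\label{trace}
\sum_{k<M}\sum_{n<N}\tr(\Theta_k\Theta_n^{-1})=\tr(G_M\adj G_N).
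\end{equation}

For a unit vector $v=v_1+iv_2$ we have $\langle\Theta_nv,v\rangle=|\varphi_n^v|^2$, where $\varphi_n^v$ are the orthonormal polynomials with coefficients $\bar v^2a_n$. The density $w_v$ of their measure $\sigma_v$ satisfies
\[
\frac1{w_v}=\frac{|1-v^2g_0|^2}{1-|g_0|^2}=\frac{|v_1-iv_2R|^2}{\Re R}=:\langle\Omega v,v\rangle .
\]
The last expression defines a real symmetric matrix function $\Omega$ in $\D$, with $\det\Omega=1$. If $w>0$ a.e., it also defines $\Omega$ a.e.\ on $\T$.

The number $\langle G_M(t)v,v\rangle$ is the maximum of $|f(t)|^2/\|f\|^2_{\sigma_v}$ over polynomials $f$ of degree less than $M$. Such polynomials are reproduced by a de la Vall\'ee Poussin kernel, whose modulus is at most a constant times the Poisson kernel at radius $e^{-1/M}$. That Poisson kernel is $O(M)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{chris}
\langle G_M(t)v,v\rangle\lesssim M\,\cP[1/w_v](e^{-1/M}t).
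\end{equation}

\begin{proof}[Proof of Theorem \ref{hs}]
\emph{Necessity.} Let $\sigma=wm$ with $w\in A_2$. From $2w=R+\bar R$ we get
\[
(R-R(\zeta))k_\zeta=2P_+(wk_\zeta)-2\cP[w](\zeta)k_\zeta .
\]
Take norms in $L^2(w^{-1}m)$, and use the boundedness of $P_+$ and of $\cP[w]\cP[1/w]$. We obtain
\[
\cP\big[|R-R(\zeta)|^2/w\big](\zeta)\lesssim\Re R(\zeta),\qquad\cP[1/w](\zeta)\lesssim1/\Re R(\zeta).
\]
Since $|v_2|\Re R(\zeta)\le|v_1-iv_2R(\zeta)|$, these inequalities give $\cP[\Omega](\zeta)\lesssim\Omega(\zeta)$. In particular $\det\cP[\Omega](\zeta)\lesssim1$.

Let $|I|=1/N$, let $t_I$ be the centre of $I$, and put $\zeta=e^{-1/N}t_I$. By \eqref{chris} and Harnack's inequality, $G_N\lesssim N\cP[\Omega](\zeta)$ on $I$. Next, $\mathbf 1_I\lesssim|I|\,|k_\zeta|^2$. So for $M\ge N$ the semigroup property of $\cP$ and Harnack's inequality give
\[
\frac1M\int_IG_M\,dm\lesssim|I|\,\cP[\Omega](e^{-1/M}\zeta)\lesssim|I|\,\cP[\Omega](\zeta).
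\]
By \eqref{trace}, the expression in \eqref{test} is $O(\det\cP[\Omega](\zeta))=O(1)$.

\emph{Sufficiency.} Fix an open arc $I$ with $|I|=1/N$. We first show that $G=G_N$ is essentially constant on $I$. Taking $M=N$ in \eqref{test} gives $\int_I\det G\,dm\lesssim N$, and therefore $\int_I\sqrt{\det G}\,dm\lesssim1$.

Let $J$ be rotation through $\pi/2$. Since $\cT_j^{-1}J=J\cT_j^\top$, differentiation in $\theta$ gives
\[
\cT_n'=\tfrac12\cT_n\sum_{j<n}\cT_j^{-1}J\cT_j=\tfrac12\cT_nJG_n,\qquad
\langle G'v,v\rangle=\sum_{n<N}\langle JG_nv,\Theta_nv\rangle .
\]
For any vectors $x,y$ we have $|\langle Jx,y\rangle|\le\sqrt{\det G}\,|G^{-1/2}x|\,|G^{-1/2}y|$. Moreover,
\[
|G^{-1/2}G_nv|\le|G^{1/2}v|,\qquad|G^{-1/2}\Theta_nv|\le\tr(G^{-1}\Theta_n)\,|G^{1/2}v| .
\]
The traces add up to $2$, so $|\langle G'v,v\rangle|\le2\sqrt{\det G}\,\langle Gv,v\rangle$. Integrating, we find $G(t)\asymp G(t_I)$ on $I$, with constants independent of $I$.

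Put $B=G(t_I)/\sqrt{\det G(t_I)}$ and $x_k(t)=\tr(\Theta_k(t)B^{-1})$. Minkowski's determinant inequality gives $\det G\ge N^2$. Thus $\adj G\gtrsim NB^{-1}$ on $I$, and \eqref{test} yields
\[
\frac1M\sum_{k<M}\int_Ix_k\,dm\lesssim|I|,\qquad M\ge N .
\]
The matrix $B^{-1/2}\Theta_kB^{-1/2}$ has determinant $1$ and trace $x_k$, so $x_k^{-1}B\le\Theta_k\le x_kB$. With $\gamma=B_{11}$ this gives $\gamma/x_k\le|\varphi_k|^2\le\gamma x_k$. The weights $w^{(M)}=M^{-1}\sum_{k<M}|\varphi_k|^{-2}$ therefore satisfy
\[
\int_Iw^{(M)}dm\lesssim|I|/\gamma,\qquad
\int_I\frac{dm}{w^{(M)}}\le\frac1M\sum_{k<M}\int_I|\varphi_k|^2dm\lesssim\gamma|I| .
\]

Since $w^{(M)}m\to\sigma$ weakly, the first bound gives $\sigma(I)\lesssim|I|/\gamma$. The second bound and Cauchy--Schwarz give
\[
\Big|\int u\,dm\Big|^2\lesssim\gamma|I|\int|u|^2d\sigma,\qquad u\in C_c(I).
\]
By density this holds for all $u\in L^2(I,\sigma+m)$. Take $u=(w+\varepsilon)^{-1}$ on $I$, redefined to be zero on a null set carrying $\sigma_s$, and let $\varepsilon\to0$. We get $\int_Iw^{-1}dm\lesssim\gamma|I|$. Hence
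\[
\sigma(I)\int_Iw^{-1}dm\lesssim|I|^2\le\int_Iw\,dm\int_Iw^{-1}dm .
\]
Every open arc lies in one of length $1/N$ that is at most twice as long, so this holds for all open arcs. It implies both $\sigma(I)\lesssim\int_Iw\,dm$, whence $\sigma_s=0$, and the $A_2$ condition.
\end{proof}

We record a consequence of \eqref{chris}. Let $\cK_N=\sum_{n<N}|\varphi_n(1)|^2$, and let $\fA\in\HS$. Testing with $f=1+t+\dots+t^{N-1}$ gives $\cK_N\gtrsim N/\cP[w](e^{-1/N})$. By \eqref{chris}, $\cK_{4N}\lesssim N\cP[1/w](e^{-1/N})$. Thus
\begin{equation}\label{doubling}
\fA\in\HS\quad\Longrightarrow\quad\sup_N\cK_{4N}/\cK_N<\infty .
\end{equation}

\section{The endpoint $p=\infty$ and sharpness}

The natural limit of the scale $B^{1/p}_{p,p}$ is $VMO$ or $BMO$. The next theorem shows that Theorem \ref{main} does not survive this limit in either direction. It also shows that \eqref{test} cannot be replaced by a $BMO$ condition on $a$.

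\begin{theorem}\label{examples}
{\rm(a)} There is $\fA\notin\HS$ such that $a\in B^0_{\infty,r}$ for every $r>0$. In particular $a$ is continuous on $\T$, and $\|a\|_\infty$ can be made arbitrarily small.

{\rm(b)} There is $\fA$ with $\sigma_s=0$ and $\log w$ continuous such that $a\notin B^0_{\infty,\infty}$. In particular $a\notin BMO$.
\end{theorem}

The construction uses the fact that blocks with a small Fourier transform can accumulate a large phase. This effect underlies the example of Muscalu, Tao and Thiele \cite{MTT} and Denisov's divergence theorem \cite{De}. Here the phase serves to reverse the signs of other blocks.

\begin{proof}
We have $T_n=\operatorname{diag}(t^n,1)M_{n-1}\cdots M_0$, where
\[
M_n=\frac1{\rho_n}\begin{bmatrix}1&-a_n\bar t^{\,n+1}\\-\bar a_nt^{n+1}&1\end{bmatrix}.
\]
The \emph{matrix} of a block of consecutive coefficients is the ordered product of its $M_n$. It has the form $M=\left[\begin{smallmatrix}A&B\\ \bar B&\bar A\end{smallmatrix}\right]\in SU(1,1)$. The quantity $\log\|M\|=\log\|M^{-1}\|$ is at most $|B|$ and is subadditive under concatenation. Translating a block leaves $A$ and $|B|$ unchanged. If $\lambda=\sum|a_n|\le1$ over the block, expanding the product gives $A=1+O(\lambda^2)$ and
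\begin{equation}\label{expand}
\begin{gathered}
B=-\sum a_n\bar t^{\,n+1}+O(\lambda^3),\\
A(1)=1+\tfrac12\Big|\sum a_n\Big|^2+i\Im\sum_{n>n'}a_n\bar a_{n'}+O(\lambda^4).
\end{gathered}
\end{equation}
Let $L$ be large, and put $\delta=L^{-5/6}$ and $\varepsilon=e^{-3L}$. Throughout, $t=e^{i\theta}$ with $|\theta|\le\pi$.

\emph{Rotators.} A \emph{loop} is a block $(\varepsilon/Q)e^{2\pi in/Q}$, $0\le n<Q$, where $Q\ge4$ is a power of $2$. Its coefficients sum to zero. Its generating polynomial is
\[
\frac\varepsilon Q\,\frac{1-t^Q}{1-e^{2\pi i/Q}t}=O\big(\varepsilon\min(Q|\theta|,(Q|\theta|)^{-1})\big).
\]
By \eqref{expand}, its matrix at $t=1$ is $\operatorname{diag}(e^{i\vartheta},e^{-i\vartheta})+O(\varepsilon^3)$, where
\[
\vartheta=\frac{\varepsilon^2}{2Q}\cot\frac\pi Q\in[\varepsilon^2/8,\ \varepsilon^2/6].
\]
Concatenate loops until their angles first add up to at least $\pi/2$. This takes $O(\varepsilon^{-2})$ loops. We call the result a \emph{rotator}. Its matrix at $t=1$ is $Z+O(\varepsilon)$, where $Z=\operatorname{diag}(i,-i)$.

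Fix $L$ rotators in which all loops have distinct lengths. Summing over all their loops and using \eqref{expand}, we get, uniformly on $\T$,
\begin{equation}\label{loops}
\sum|\text{generating polynomial}|\lesssim\varepsilon,\qquad\sum\log\|M\|\lesssim L\varepsilon .
\end{equation}
Choose $\theta_*>0$ so that each rotator has matrix $Z+O(\varepsilon)$ for $|\theta|<\theta_*$. This property does not depend on where the rotator is placed.

\emph{Stages.} Let $\xi_1=1,\xi_2,\dots$ be the Rudin--Shapiro signs. They satisfy $|\sum_{j\le k}\xi_jt^j|\lesssim\sqrt k$ for all $k$ and $t\in\T$. A \emph{kick} of sign $\pm$ is a block of $\ell$ coefficients equal to $\pm\delta/\ell$. The integer $\ell$ is chosen last and is as large as needed.

A \emph{stage} starts at $N=L\ell$ and consists of $L$ successive kicks. A new rotator is inserted between the $j$-th and the $(j+1)$-st kick whenever $\xi_j\ne\xi_{j+1}$. For large $\ell$ the stage lies in $[N,3N)$.

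Let $n_j$ be the start of the $j$-th kick, and put $f(t)=\ell^{-1}\sum_{n<\ell}t^n$. Then $|f|\le\min(1,\pi/(\ell|\theta|))$. The difference $n_j-N-(j-1)\ell$ is bounded independently of $\ell$. Replacing $n_j$ by $N+(j-1)\ell$ therefore changes $f(t)t^{n_j}$ by a quantity that tends to zero uniformly as $\ell\to\infty$. For large $\ell$ we obtain
\begin{equation}\label{RS}
\Big|\delta f(t)\sum_{j\le k}\xi_jt^{n_j}\Big|\lesssim\delta\sqrt L=L^{-1/3},\qquad k\le L,\ t\in\T .
\end{equation}

For $|\theta|<\theta_*$, replace every rotator matrix by $Z$. Each kick has norm at most $e^{2\delta}$, so the stage matrix changes by $O(L\varepsilon e^{2L})=O(1/L)$. Conjugation by $Z$ reverses the sign of a kick. Moving all factors $Z$ to the left, we see that for $|\theta|<\theta_*$
\begin{equation}\label{gauge}
M_{\rm stage}=Z^e\,M'_L\cdots M'_1+O(1/L).
\end{equation}
Here $e$ is the number of inserted rotators, and $M_j'$ is the matrix of the $j$-th kick with its sign multiplied by $\xi_j$.

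In both examples we use one stage for each $L=2^i$, $i\ge i_0$. Each $N$ is at least $8$ times the preceding one, and all coefficients outside the stages are zero.

(a) Give the $j$-th kick the sign $\xi_j$. By \eqref{loops} and \eqref{RS}, the stage contributes to $a$ a polynomial of sup norm $O(L^{-1/3})$ with spectrum in $[N,3N)$. So $a\in B^0_{\infty,r}$ for all $r>0$, and $\|a\|_\infty\lesssim2^{-i_0/3}$.

All the signs in \eqref{gauge} are now positive. At $t=1$ we get
\[
M'_L\cdots M'_1=\exp\Big(-L\delta'\begin{bmatrix}0&1\\1&0\end{bmatrix}\Big),\qquad
\delta'=\ell\operatorname{artanh}(\delta/\ell)\ge\delta .
\]
Multiplying the stage by a unimodular constant conjugates its matrix by a diagonal unitary and preserves the bounds on $a$. Choose the constant so that $(\varphi_N(1),\overline{\varphi_N(1)})^\top$ is the expanding direction. Then
\[
|\varphi_{3N}(1)|\ge\tfrac12\exp(L^{1/6})\,|\varphi_N(1)| .
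\]
Between stages $\varphi_n(1)$ is constant. Hence $\cK_N\le2N|\varphi_N(1)|^2$ if $\ell$ is large, while $\cK_{4N}\ge N|\varphi_{3N}(1)|^2$. So $\cK_{4N}/\cK_N$ is unbounded, and $\fA\notin\HS$ by \eqref{doubling}.

(b) Make all kicks positive. Let $\chi_1$ be smooth, supported in $(1/2,4)$ and equal to $1$ on $[1,3]$. If $a$ were in $B^0_{\infty,\infty}$, the sums $\sum_na_n\chi_1(n/N)$ would be bounded in $N$. But when $N$ is the start of a stage, this sum equals $L\delta=L^{1/6}$.

We claim that $\log\|M_{\rm stage}\|\lesssim L^{-1/6}$ on $\T$. For $|\theta|\ge\theta_*$, \eqref{expand} and \eqref{loops} give
\[
\log\|M_{\rm stage}\|\lesssim L\varepsilon+\frac{L\delta}{\ell\theta_*}+L\delta^3,
\]
which suffices when $\ell$ is large.

For $|\theta|<\theta_*$ use \eqref{gauge}, where the signs are now $\xi_j$. By \eqref{expand}, $M'_j=I+E_j+O(\delta^2)$, where $E_j=O(\delta)$ is the linear term. By \eqref{RS}, the sums $\Sigma_k=\sum_{j\le k}E_j$ are $O(\delta\sqrt L)$. Therefore
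\[
(I+\Sigma_k)^{-1}M'_k(I+\Sigma_{k-1})=I+O(\delta^2\sqrt L).
\]
Multiplying these relations for $k=1,\dots,L$ gives
\[
M'_L\cdots M'_1=(I+\Sigma_L)\big(I+O(\delta^2L^{3/2})\big)=I+O(L^{-1/6}),
\]
which proves the claim.

Thus $\log|\varphi_n|$ changes by $O(2^{-i/6})$, uniformly on $\T$, across the $i$-th stage. It converges uniformly as $n$ runs through the ends of the stages. Since $|\varphi_n|^{-2}m\to\sigma$ weakly, $\sigma_s=0$ and $\log w$ is continuous.
\end{proof}

\begin{theorem}\label{sharp}
If $X=B^\alpha_{p,r}$ is not admissible, then condition {\rm(i)} of Theorem \ref{main} implies neither {\rm(ii)} nor {\rm(iii)}.
\end{theorem}

\begin{proof}
Suppose that $\alpha<1/p$, or that $\alpha=1/p$ and $r=\infty$. The measure $\sigma=(m+\delta_1)/2$ has $a_n=1/(n+2)$; see \cite[Section 1.6]{Si}. Here $|\Delta_ka|\lesssim2^{-k}K_k$, so $a\in B^{1/p}_{p,\infty}\subset X$, while $\sigma_s\ne0$.

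The remaining spaces are $X=B^0_{\infty,r}$ with $r<\infty$. If $r>2$, take $a=\sum_k(k+2)^{-1/2}z^{2^k}$. Then $a\in X$, but $\fA\notin\Sz$.

If $r\le2$, then $X\subset VMO$. So (ii) implies $w\in A_2$. Condition (iii) also implies $\log w\in VMO$, by the last step in the proof of Theorem \ref{main}, and hence $w\in A_2$. The matrix of Theorem \ref{examples}(a) therefore satisfies (i) but neither (ii) nor (iii).
\end{proof}

\end{document}
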